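\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ConvFDD}{\overset{f.d.d.}{\longrightarrow}}

\title{Limits of long-memory Volterra processes are dense\\ among all self-similar processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partial sums of a long-memory Volterra process of order $k$ converge, after centering and normalization, to a multiple Wiener--Stratonovich integral which is $H$-self-similar with stationary increments ($H$-sssi). We determine the closure in law of these limits. For each $H\in(1/2,1)$, it consists of \emph{all} $H$-sssi processes. No assumption on moments, paths or ergodicity is needed. Even orders suffice, and odd orders yield exactly the symmetric processes. For every $H\in(0,1)$ we also solve the input--output version of the problem: a process can be approximated, jointly with a Brownian input, by causal self-similar polynomial responses if and only if the pair is self-similar with stationary increments and the process does not anticipate the input. Finally, every stationary self-similar tempered random field on $\R^d$ with a positive scaling exponent is a limit of finite Wiener--It\^o sums having exactly the same exponent and the same rotational symmetry.
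\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textbf{Key words} Self-similar process; Long memory; Volterra process; Wiener chaos; Generalized Hermite process; Self-similar random field.\quad \textbf{AMS Classification:} 60G18, 60F05, 60G60}}

\section{Introduction}

By the theorem of Lamperti \cite{Lam}, the scaling limits of partial sums of stationary sequences are self-similar and have stationary increments. When the exponent is $H$, such a process is called $H$-sssi. The class of $H$-sssi processes is very large. It contains fractional Brownian motion, stable L\'evy motions, processes whose paths are unbounded on every interval, and arbitrary mixtures of these. Describing it is a basic problem in the theory of long memory. The corresponding problem for random fields comes from the study of critical phenomena (see Dobrushin \cite{Dob}, Major \cite{Maj} and the survey of Bleher and Surgailis \cite{BS}).

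The main systematic source of non-Gaussian examples with finite variance is Wiener chaos. Dobrushin \cite{Dob} built self-similar fields from multiple Wiener--It\^o integrals with homogeneous kernels. The simplest of them, the Hermite processes, are the limits in the non-central limit theorems of Dobrushin and Major \cite{DM} and Taqqu \cite{Taq}. Mori and Oodaira \cite{MO} and Bai and Taqqu \cite{BT1} allowed general causal homogeneous kernels. Bai and Taqqu \cite{BT2} then considered the Volterra process
\begin{equation}\label{eq:X}
X(n)=\sum_{0<i_1,\ldots,i_k<\infty}g(i_1,\ldots,i_k)\,\epsilon_{n-i_1}\cdots\epsilon_{n-i_k},
\end{equation}
with i.i.d.\ noise $\{\epsilon_i\}$ and a kernel $g$ which is homogeneous of degree $H-1-k/2$. They proved that its centered partial sums, divided by $N^H$, converge to an $H$-sssi process $Z_g$ given by a centered Wiener--Stratonovich integral of order $k$.

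How much of Lamperti's class do these constructions reach? For stationary processes the analogous question was answered by Nisio \cite{Nis}, who showed that polynomial functionals of Gaussian noise are dense in law. Her theorem gives no information on scaling limits. Finite-dimensional distributions can be matched by sequences of finite memory, whose partial sums are attracted to Brownian motion. In the self-similar problem each approximating process has to be exactly invariant under all translations and all dilations, with the prescribed exponent.

We prove that the processes $Z_g$ come arbitrarily close to every member of the class:
\begin{quote}
\emph{Let $1/2<H<1$. A process is a limit in finite-dimensional distributions of processes $Z_g$ with exponent $H$ if and only if it is $H$-sssi.}
\end{quote}
Thus the limit theorem of \cite{BT2} already produces, up to an arbitrarily small error, every limit that Lamperti's theorem permits in this range of $H$. If the target has finite variance, then the approximation holds in $C[0,1]$ and the variances converge. The precise statement is Theorem \ref{Thm:main}. Theorem \ref{Thm:joint} prescribes in addition the joint law of the process and the driving noise, and covers all $H\in(0,1)$. Theorem \ref{Thm:field} shows that Dobrushin's subordinated fields are dense among self-similar generalized fields in every dimension. We know of no earlier description of any of these closures.

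The proof has two main steps. We first write an arbitrary $H$-sssi process as a superposition over scales of a field which is stationary on the affine group. Such superpositions are familiar from Calder\'on's formula and have been used to construct examples, for instance by Chi \cite{Chi}. Our paths need not be locally integrable, so we use a nonlinear smoothing, together with a growth dichotomy due to Tanny \cite{Tan} and O'Brien \cite{OB}. We then imitate the stationary field by a functional of white noise. For this we locate a rare peak of the noise in the remote past, and use it as an origin and a unit of time on which nearby observers agree with high probability.

The second step adapts the marker technique of ergodic theory, which for amenable groups goes back to Ornstein and Weiss \cite{OW}; see Mellick \cite{Mel} for related approximations by factors of Poisson processes. Our group is not unimodular and our markers must be causal, so we construct them directly. Without any invariance requirement, the density of adapted maps among causal couplings was studied by Beiglb\"ock and Lacker \cite{BL}. In another direction, Lacey \cite{Lac} and Kosloff and Voln\'y \cite{KV} realize particular self-similar processes as limits of partial sums in a given dynamical system.

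Section \ref{Sec:def} fixes the notation and recalls the processes $Z_g$. Sections \ref{Sec:scales} and \ref{Sec:coding} carry out the two steps above. The density theorem is proved in Section \ref{Sec:main}, its input--output version in Section \ref{Sec:joint}, and the version for fields in Section \ref{Sec:field}. The growth dichotomy is proved in Section \ref{Sec:growth}.

\section{Self-similar processes and Wiener--Stratonovich limits}\label{Sec:def}

We write $\R_+=(0,\infty)$, $\mathbf 1=(1,\ldots,1)$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For a function $f$ on $\R^d$ and $a>0$, let $f_a=a^{-d}f(\cdot/a)$. Convergence of finite-dimensional distributions is denoted by $\ConvFDD$.

Fix $d\ge1$ and a closed subgroup $K$ of the orthogonal group. Let $G$ be the group of maps
\[
\gamma=(x,s,O):\ y\mapsto x+sOy,\qquad x\in\R^d,\ s>0,\ O\in K.
\]
We call $s$ the \emph{scale} of $\gamma$. The left Haar measure is $s^{-d-1}dx\,ds\,dO$, where $dO$ is the Haar probability on $K$. The case $d=1$, $K=\{1\}$ is called the \emph{time setting}, and there we write $\gamma=(x,s)$. Sections \ref{Sec:scales}, \ref{Sec:main} and \ref{Sec:joint} use only this case. A random field $\{c(\eta),\eta\in G\}$ is \emph{stationary} if $c(\gamma\,\cdot)$ has the law of $c$ for every $\gamma\in G$.

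Let $B$ be Gaussian white noise, realized on the space $\mathcal S'(\R^d)$ of tempered distributions. Put
\[
\pi_\gamma f=s^{-d/2}f\circ\gamma^{-1},\qquad B^\gamma(f)=B(\pi_\gamma f).
\]
Then $B^\gamma$ is a white noise and $(B^\gamma)^\eta=B^{\gamma\eta}$. Hence each measurable functional $\Theta=\Theta(B)$ defines a stationary field $\gamma\mapsto\Theta(B^\gamma)$. We call $\Theta$ \emph{even} or \emph{odd} according to its behavior under $B\mapsto-B$. In the time setting, $\Theta$ is \emph{causal} if it depends only on the noise on $(-\infty,0)$.

\begin{Def}
Let $0<H<1$. A real process $\{Z(t),t\in\R\}$ is \emph{$H$-sssi} if, for every $\gamma=(x,s)$, the process
\[
Z^\gamma(t)=s^{-H}\big(Z(x+st)-Z(x)\big)
\]
has the same finite-dimensional distributions as $Z$. It is \emph{symmetric} if $-Z$ also has these distributions.
\end{Def}

An $H$-sssi process indexed by $t\ge0$ extends to $\R$ by Kolmogorov's theorem. Every $H$-sssi process vanishes at $0$ and is continuous in probability. We always take a measurable version.

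\begin{Def}[\cite{BT1,BT2}]
Let $1/2<H<1$ and $\alpha=H-1-k/2$. A \emph{generalized Hermite kernel of Class (B)}, or GHK(B), is a nonzero, a.e.\ continuous function $g$ on $\R_+^k$ which is homogeneous of degree $\alpha$ and satisfies $|g(\mathbf x)|\le C\|\mathbf x\|^\alpha$.
\end{Def}

Extend such a $g$ by zero to $\R^k$, and suppose that it is symmetric. Its traces are
\[
\tau^rg(\mathbf x)=\int_{\R^r}g(y_1,y_1,\ldots,y_r,y_r,\mathbf x)\,d\mathbf y,\qquad \mathbf x\in\R^{k-2r},\quad 0\le r<k/2.
\]
They satisfy $|\tau^rg(\mathbf x)|\le C\|\mathbf x\|^{\alpha+r}$. With $I_j$ denoting the $j$-tuple Wiener--It\^o integral, define
\begin{equation}\label{eq:Zg}
Z_g(t)=\sum_{0\le r<k/2}d_{k,r}\,I_{k-2r}\Big(\int_0^t\tau^rg(u\mathbf 1-\cdot)\,du\Big),\qquad d_{k,r}=\frac{k!}{2^r\,r!\,(k-2r)!}.
\end{equation}
The nonzero summands are \emph{generalized Hermite processes}, and their sum is the centered Wiener--Stratonovich integral of order $k$. The process $Z_g$ is $H$-sssi and has a continuous version.

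\begin{Thm}[Bai and Taqqu \cite{BT2}, Theorem 6.2]\label{Thm:BT}
Let $g$ be a symmetric GHK(B) on $\R_+^k$. Let $\{\epsilon_i\}$ be i.i.d.\ with mean $0$, variance $1$ and $\E\epsilon_i^{2k}<\infty$. Then the process (\ref{eq:X}) satisfies
\[
N^{-H}\sum_{n=1}^{[Nt]}\big(X(n)-\E X(n)\big)\Rightarrow Z_g(t)\quad\text{in }D[0,1].
\]
\end{Thm}

\section{Decomposition of a self-similar process over scales}\label{Sec:scales}

Let $0<H<1$. Fix a smooth probability density $\varphi$ supported in $[1/2,1]$. For $0<\delta\le1$, set
\[
\Lambda_t(x,s)=s^{H-1}\big[\varphi_{\delta s}(t-x)-\varphi_{\delta s}(-x)\big].
\]
Since $\int|\Lambda_t(x,s)|dx\le Cs^{H-1}\min(1,|t|/(\delta s))$, the function $\Lambda_t$ is integrable on $\R\times\R_+$. For a measurable field $c$ with $\sup_{x,s}\|c(x,s)\|_1<\infty$, we can therefore define
\begin{equation}\label{eq:S}
S_\delta[c](t)=\int_0^\infty\!\!\int_\R\Lambda_t(x,s)\,c(x,s)\,dx\,ds.
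\end{equation}
For $p\ge1$, Minkowski's inequality gives
\begin{equation}\label{eq:Mink}
\big\|S_\delta[c](t)-S_\delta[c'](t)\big\|_p\le\int_0^\infty\!\!\int_\R|\Lambda_t(x,s)|\;\|c(x,s)-c'(x,s)\|_p\,dx\,ds.
\end{equation}
A change of variables shows that
\begin{equation}\label{eq:equiv}
S_\delta[c]^\gamma=S_\delta[c(\gamma\,\cdot)].
\end{equation}
Thus $S_\delta[c]$ is $H$-sssi when $c$ is stationary. We write $S_\delta[\Theta]$ when the field is $\gamma\mapsto\Theta(B^\gamma)$.

\begin{Pro}\label{Pro:scales}
Let $Z$ be $H$-sssi. There is a continuous stationary field $c$ whose truncations $c^M=\max(-M,\min(c,M))$ satisfy, for each $t$,
\begin{equation}\label{eq:trunc}
S_{1/M}[c^M](t)\to Z(t)\quad\text{a.s.\ as }M\to\infty.
\end{equation}
The variable $c(t,s)$ is a function of the increments of $Z$ before time $t-s/2$, and replacing $Z$ by $Z^\gamma$ replaces $c$ by $c(\gamma\,\cdot)$. If $\E|Z(1)|^p<\infty$ for some $p\ge1$, then $c$ can be chosen so that (\ref{eq:trunc}) holds in $L^p(\Omega)$ instead.
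\end{Pro}

\begin{proof}
Let $m(t,s)$ be the solution $m$ of
\begin{equation}\label{eq:m}
\int_\R\arctan\big(s^{-H}(Z(x)-m)\big)\,\varphi_s(t-x)\,dx=0.
\end{equation}
For any measurable path, the left side is $C^1$ in $(t,s,m)$. It has a strictly negative derivative in $m$, and tends to $\mp\pi/2$ as $m\to\pm\infty$. Hence $m(t,s)$ is well defined and $C^1$. Put
\[
c(t,s)=s^{-H}\big(m(t,s)-m(t,es)\big),\qquad b(t,s)=s^{1-H}\partial_tm(t,s).
\]
If $Z$ is replaced by $Z^\gamma$ with $\gamma=(x,a)$, then $m(t,s)$ becomes $a^{-H}(m(x+at,as)-Z(x))$. So $(c,b)$ becomes $(c,b)(\gamma\,\cdot)$. By Fubini's theorem, the joint moments of bounded integrals such as (\ref{eq:m}) are determined by the finite-dimensional distributions of $Z$, and hence so are their joint laws. It follows that $(c,b)$ is stationary. The assertion about increments follows from the support of $\varphi$.

We next bound $c$ and $b$. A measurable function is approximately continuous at almost every point, by Lebesgue's density theorem. By Fubini's theorem and stationarity of the increments, $Z$ is therefore a.s.\ approximately continuous at any given point.

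Consider the point $0$, and let $0<\theta\le1$. For all small $s$ and all $|t|\le2s$, the density $\varphi_s(t-\cdot)$ gives mass at least $3/4$ to $\{x:|Z(x)|\le\theta\}$. Since $\frac34\cdot\frac\pi4>\frac14\cdot\frac\pi2$, equation (\ref{eq:m}) forces $|m(t,s)|\le\theta+s^H$. In particular $m(0,s)\to0$. In the same way, $m(t,s)\to Z(t)$ a.s.\ as $s\to0$, for each $t$. Taking $\theta=1$ and differentiating (\ref{eq:m}) implicitly, we also get, for small $s$ and $|t|\le2s$,
\[
|c(t,s)|\le4s^{-H},\qquad
|b(t,s)|\le\frac{\frac\pi2\int|\varphi'|}{\int\big(1+s^{-2H}(Z(x)-m)^2\big)^{-1}\varphi_s(t-x)dx}\le C(1+9s^{-2H}).
\]
Hence the stationary sequence
\[
Y_j=\log\Big(1+\sup\big\{|c(t,s)|+|b(t,s)|:\ e^{-j}\le s\le e^{1-j},\ |t|\le2s\big\}\Big),\qquad j\in\mathbb Z,
\]
is a.s.\ $O(j)$ as $j\to+\infty$. By Lemma \ref{Lem:growth}, it is a.s.\ $o(|j|)$ in both directions. Fix $0<\varepsilon<\min(H,1-H)$. By stationarity, for each $t_0$ there is an a.s.\ finite random constant $C$ such that
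\begin{equation}\label{eq:tempered}
|c(t,s)|+|b(t,s)|\le C\max(s,1/s)^\varepsilon,\qquad s>0,\ |t-t_0|\le2s.
\end{equation}

For $0<a<R$ we have the telescoping identity
\[
\int_a^Rs^Hc(t,s)\frac{ds}s=\int_a^{ea}m(t,s)\frac{ds}s-\int_R^{eR}m(t,s)\frac{ds}s.
\]
Subtract the same identity at $t=0$. By (\ref{eq:tempered}), $|m(t,s)-m(0,s)|\le C|t|s^{H-1+\varepsilon}$ for large $s$. Letting $a\to0$ and $R\to\infty$, we obtain
\begin{equation}\label{eq:rep}
Z(t)=\int_0^\infty s^H\big[c(t,s)-c(0,s)\big]\frac{ds}s.
\end{equation}
On the other hand,
\[
S_{1/M}[c^M](t)=\int_0^\infty\!\!\int s^H\big[c^M(t-su/M,s)-c^M(-su/M,s)\big]\varphi(u)\,du\,\frac{ds}s.
\]
The bracket tends to $c(t,s)-c(0,s)$, by continuity. By (\ref{eq:tempered}) it is at most $Cs^{-\varepsilon}$ in absolute value for $s\le\max(1,|t|)$. For larger $s$ it is at most $Cs^{-1+\varepsilon}$, because truncation is $1$-Lipschitz and $s\,\partial_tc(t,s)=b(t,s)-e^{H-1}b(t,es)$. Dominated convergence gives (\ref{eq:trunc}).

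If $\E|Z(1)|^p<\infty$, take instead $m(t,s)=\int Z(x)\varphi_s(t-x)dx$. Then $c$ and $b$ are stationary, have continuous paths, and are continuous in $L^p(\Omega)$. Moreover $m(t,s)\to Z(t)$ in $L^p(\Omega)$ as $s\to0$. The preceding paragraph applies with $L^p(\Omega)$-norms in place of absolute values, and with $\varepsilon=0$.
\end{proof}

\begin{Rem}
By (\ref{eq:S}) and (\ref{eq:equiv}), the paths of $S_\delta[c^M]$ are $H$-H\"older on $\R$ with a nonrandom constant. So $H$-sssi processes with this regularity are already dense among all $H$-sssi processes.
\end{Rem}

\section{Coding a stationary field by white noise}\label{Sec:coding}

In this section $d$ and $K$ are arbitrary.

\subsection{A common frame}

An observer placed at $\gamma$ sees the noise $B^\gamma$. The next lemma lets each observer choose a frame $\rho_n\in G$ and a random seed $\zeta_n$, in such a way that any two observers are likely to make exactly the same choice. In the time setting, $B_+$ denotes the restriction of $B$ to $(0,\infty)$.

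\begin{Lem}\label{Lem:frame}
There are even functionals $\rho_n(B)\in G$ and odd functionals $\zeta_n(B)\in\R$, $n\ge1$, with the following properties.
\begin{enumerate}
\item $\zeta_n$ is standard normal and independent of $\rho_n$.
\item For every $\gamma\in G$,
\[
\PP\big(\gamma\rho_n(B^\gamma)=\rho_n(B),\ \zeta_n(B^\gamma)=\zeta_n(B)\big)\to1.
\]
\item In the time setting, $\rho_n$ and $\zeta_n$ are causal, and $\zeta_n$ is independent of the pair $(\rho_n,(B^{\rho_n})_+)$.
\end{enumerate}
\end{Lem}

\begin{proof}
\emph{Peaks.} Choose a smooth $v\ge0$ with $\int v^2=1$, supported in $\{|y|\le5\}$, such that $\pi_\eta v\ne v$ for $\eta\ne\mathrm{id}$. A sum of $d+1$ narrow radial bumps with different heights and affinely independent centers will do. In the time setting, take $v$ supported in $[-5,-4]$. The field $\xi(\eta)=|B(\pi_\eta v)|$ is continuous and stationary.

We use Lemma 2.6 of Kim and Pollard \cite{KP}: a continuous Gaussian process on a compact metric space, whose increments between distinct points have nonzero variance, a.s.\ has a unique maximizer. Applied to $(\pm,\eta)\mapsto\pm B(\pi_\eta v)$, it shows that $\xi$ a.s.\ has a unique maximizer on any given compact set.

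Let $Q=\{(x,s,O):|x|\le1,\ 1/2\le s\le2\}$. Call $\eta$ a \emph{peak} if $\xi(\eta)>\xi(\eta')$ for all $\eta'\in\eta Q\setminus\{\eta\}$, and call $\xi(\eta)$ its height. For $\eta=(y,r,O)$, this property and the height depend only on the noise within distance $11r$ of $y$. In the time setting they depend only on the noise on
\begin{equation}\label{eq:local}
[y-11r,\ y-r].
\end{equation}
Distinct peaks satisfy $\eta^{-1}\eta'\notin Q\cap Q^{-1}$, so the number of peaks in a compact set has a nonrandom bound. Almost surely, distinct peaks have distinct heights. Otherwise $\xi$ would have two maximizers on the union of two members of a fixed countable base of compact neighborhoods.

Let $\Pi_n$ be the set of peaks of height greater than $n$. Its mean measure is locally finite and left invariant, so it is $\lambda_n$ times the Haar measure. By dominated convergence, $\lambda_n\to0$.

We claim that $\lambda_n>0$. The function $\eta\mapsto\langle v,\pi_\eta v\rangle\in[0,1]$ is continuous, and equals $1$ only at the identity. If $B$ is replaced by $B+Av$ with $A$ large, then with positive probability the maximum of $\xi$ on $QQ$ exceeds $n$ and is attained in $Q$. By the Cameron--Martin theorem, this event has positive probability for $B$ as well. On it, the a.s.\ unique maximizer belongs to $\Pi_n$.

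\emph{The frame.} Let $D=[-2,-1]$ in the time setting, and $D=\{|y|\le2\}$ otherwise. Consider the cones
\[
\mathcal C(x,R)=\{(y,r,O):\ r\ge R,\ y-x\in rD\}.
\]
The part of a cone below a given scale is compact. Dilation by $2$ is a mixing transformation of white noise, because $\langle f,\pi_\gamma f'\rangle\to0$ as the scale of $\gamma$ tends to infinity. Since $\lambda_n>0$, the ergodic theorem shows that each cone a.s.\ meets $\Pi_n$. Let $\eta_n(x,R)$ be the point of $\Pi_n\cap\mathcal C(x,R)$ with the smallest scale, ties being resolved in favor of the greater height.

Almost surely no point of $\Pi_n$ lies on the boundary of $\mathcal C(0,1)$, which has Haar measure zero. By local finiteness,
\[
q_n(z):=\PP\big(\eta_n(z,1)\ne\eta_n(0,1)\big)\to0\quad\text{as }z\to0.
\]
Choose $R_n\ge n$ such that $q_n(z)\le1/n$ for $|z|\le n/R_n$, and set $\rho_n=\eta_n(0,R_n)$.

Let $\gamma=(x,s,O)$. Left multiplication by $\gamma$ maps the peaks of $B^\gamma$ onto those of $B$, preserves heights, and maps $\mathcal C(0,R_n)$ onto $\mathcal C(x,sR_n)$. Hence $\gamma\rho_n(B^\gamma)=\eta_n(x,sR_n)$. We compare this point first with $\eta_n(0,sR_n)$, using scale invariance. The latter point equals $\rho_n$ unless $\Pi_n$ meets the symmetric difference of $\mathcal C(0,sR_n)$ and $\mathcal C(0,R_n)$. Therefore
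\begin{equation}\label{eq:agree}
\PP\big(\gamma\rho_n(B^\gamma)\ne\rho_n(B)\big)\le q_n\Big(\frac{x}{sR_n}\Big)+\lambda_n\,\mathrm{vol}(D)\,|\log s|\to0.
\end{equation}

\emph{The seed.} Choose a smooth compactly supported $w$ with $\int w^2=1$. Take its support in $(-\infty,-30)$ in the time setting, and in $\{|y|>30\}$ otherwise. Put $\zeta_n=B(\pi_{\rho_n}w)$. Then $\zeta_n(B^\gamma)=B(\pi_{\gamma\rho_n(B^\gamma)}w)$, so (\ref{eq:agree}) gives Property 2.

Let $\mathcal F_j$ be generated by the noise on $[-13\cdot2^j,\infty)$ in the time setting, and on $\{|y|\le13\cdot2^j\}$ otherwise. Let $E_j$ be the event that the scale of $\rho_n$ lies in $[2^{j-1},2^j)$. Then $E_j\in\mathcal F_j$, and $\rho_n$ is $\mathcal F_j$-measurable on $E_j$. In the time setting, so is $(B^{\rho_n})_+$. On $E_j$ the support of $\pi_{\rho_n}w$ lies at distance at least $14\cdot2^j$ from the origin, and outside the region defining $\mathcal F_j$. So on $E_j$, conditionally on $\mathcal F_j$, the variable $\zeta_n$ is standard normal. This proves both independence statements. Causality follows from (\ref{eq:local}) and the choices of $D$ and $w$. Finally, $\xi$ is even in $B$, so $\rho_n$ is even and $\zeta_n$ is odd.
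\end{proof}

\subsection{Coding and polynomial approximation}

\begin{Pro}\label{Pro:coding}
Let $c$ be a continuous stationary field on $G$ with $|c|\le M$. There are even functionals $\Theta_n$ with $|\Theta_n|\le M$, and fields $c_n$ having the law of $c$, such that
\begin{equation}\label{eq:coding}
\PP\big(\Theta_n(B^\gamma)\ne c_n(\gamma)\big)\to0\quad\text{for every }\gamma\in G.
\end{equation}
The same holds with odd $\Theta_n$ and with $c_n$ distributed as $\sigma c$, where $\sigma$ is a symmetric random sign independent of $c$. In the time setting the $\Theta_n$ are causal.
\end{Pro}

\begin{proof}
The continuous functions on $G$ bounded by $M$ form a Polish space. So there is a Borel map $\Gamma$ from $[0,\infty)$ into this space such that $\Gamma(|\zeta_n|)$ has the law of $c$. Define
\[
c_n(\gamma)=\Gamma(|\zeta_n|)(\rho_n^{-1}\gamma),\qquad\Theta_n=\Gamma(|\zeta_n|)(\rho_n^{-1}).
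\]
Since $c$ is stationary and $\zeta_n$ is independent of $\rho_n$, the field $c_n$ has the law of $c$. On the event in Property 2 of Lemma \ref{Lem:frame}, we have $\rho_n(B^\gamma)^{-1}=\rho_n^{-1}\gamma$ and the two seeds agree. Thus $\Theta_n(B^\gamma)=c_n(\gamma)$ on that event. For the odd version, multiply $c_n$ and $\Theta_n$ by the sign of $\zeta_n$, which is independent of $(\rho_n,|\zeta_n|)$.
\end{proof}

By a \emph{polynomial} we mean a polynomial in finitely many variables $B(f_i)$, where the $f_i$ are smooth and compactly supported. In the time setting we require their supports to lie in $(-\infty,0)$.

\begin{Lem}\label{Lem:poly}
Let $1\le p<\infty$, and let $\Theta$ be a bounded functional, causal in the time setting. Then $\Theta$ is a limit in $L^p(\Omega)$ of polynomials. If $\Theta$ is even, there are homogeneous polynomials $P_k$ of degree $k$ such that $\|P_k-\Theta\|_p\to0$ as $k\to\infty$ through the even integers. If $\Theta$ is odd, the same holds through the odd integers.
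\end{Lem}

\begin{proof}
Polynomials are dense in $L^p$ of a Gaussian space (Janson \cite{Jan}, Chapter 2). If $\Theta$ is even or odd, we may replace an approximating polynomial by its even or odd part. Write this part as $\sum_{j\le J}P^{(j)}$, where $P^{(j)}$ is homogeneous of degree $j$ and all the $j$ have the same parity. Let $k\ge J$ have that parity. Take an orthonormal sequence $\{f_i\}$ of admissible functions, and let $V_q=q^{-1}\sum_{i\le q}B(f_i)^2$. Then
\[
\sum_{j\le J}P^{(j)}\,V_q^{(k-j)/2}
\]
is homogeneous of degree $k$. It tends to $\sum_jP^{(j)}$ in $L^p(\Omega)$ as $q\to\infty$, because $V_q\to1$ in every $L^r(\Omega)$ with $r<\infty$.
\end{proof}

The last step uses the diagonals in an essential way: the factor $V_q$ is close to $1$ only because of its trace.

\section{Density of the Wiener--Stratonovich limits}\label{Sec:main}

We first check that homogeneous polynomials lead to the processes (\ref{eq:Zg}).

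\begin{Lem}\label{Lem:identify}
Let $1/2<H<1$, and let $P$ be a homogeneous polynomial of degree $k\ge1$. Then $S_\delta[P]=Z_g$, where $g$ is either zero or a smooth symmetric GHK(B) on $\R_+^k$.
\end{Lem}

\begin{proof}
By linearity, we may suppose that $P=B(f_1)\cdots B(f_k)$. Let $F$ be the symmetrization of $f_1(-z_1)\cdots f_k(-z_k)$. It is smooth and has compact support in $\R_+^k$. The product formula for Wiener--It\^o integrals gives
\begin{equation}\label{eq:product}
P(B^{(x,s)})=\sum_{0\le r\le k/2}d_{k,r}\,I_{k-2r}\Big(\tau^r\Big[s^{-k/2}F\Big(\frac{x\mathbf 1-\cdot}s\Big)\Big]\Big).
\end{equation}
Define
\[
F^*(\mathbf z)=\delta^{-1}\int F(\mathbf z-\delta u\mathbf 1)\varphi'(u)\,du,\qquad
g(\mathbf z)=\int_0^\infty s^{H-2-k/2}F^*(\mathbf z/s)\,ds.
\]
The function $F^*$ is also smooth and symmetric, with compact support in $\R_+^k$. Only values of $s$ comparable to $\|\mathbf z\|$ contribute to $g(\mathbf z)$. So $g$ is smooth, symmetric and homogeneous of degree $\alpha=H-1-k/2$, and
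\begin{equation}\label{eq:dom}
|g(\mathbf z)|\le\int_0^\infty s^{H-2-k/2}|F^*(\mathbf z/s)|\,ds\le C\|\mathbf z\|^\alpha.
\end{equation}

Integrate (\ref{eq:product}) against $\Lambda_t(x,s)$. This is a Bochner integral in $L^2(\Omega)$, so it can be computed separately in each chaos. The constant term disappears, since $\int\Lambda_t(x,s)dx=0$. From $\Lambda_t(x,s)=s^{H-1}\int_0^t(\varphi_{\delta s})'(u-x)du$ we get
\[
\int_\R\Lambda_t(x,s)\,s^{-k/2}F\Big(\frac{x\mathbf 1-\mathbf z}s\Big)dx
=\int_0^ts^{H-2-k/2}F^*\Big(\frac{u\mathbf 1-\mathbf z}s\Big)du.
\]
For $r<k/2$, apply $\tau^r$ and integrate in $s$. By (\ref{eq:dom}), the resulting multiple integral is dominated by
\[
C\int_0^t\|u\mathbf 1-\mathbf x\|^{\alpha+r}\,1_{\{u\mathbf 1-\mathbf x\in\R_+^{k-2r}\}}\,du.
\]
This is finite for a.e.\ $\mathbf x\in\R^{k-2r}$. Indeed, the integrand is bounded if $\mathbf x$ has two different coordinates, while for $k-2r=1$ the exponent is $H-3/2>-1$. By Fubini's theorem, the kernel of order $k-2r$ is $d_{k,r}\int_0^t\tau^rg(u\mathbf 1-\mathbf x)du$, as in (\ref{eq:Zg}).
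\end{proof}

We can now prove the main result.

\begin{Thm}\label{Thm:main}
Let $1/2<H<1$, and let $Z$ be a real process.
\begin{enumerate}
\item $Z$ is $H$-sssi if and only if there are smooth symmetric GHK(B)s $g_k$ on $\R_+^k$, of degree $H-1-k/2$, such that
\begin{equation}\label{eq:main}
Z_{g_k}\ConvFDD Z
\end{equation}
as $k\to\infty$ through the even integers.
\item $Z$ is $H$-sssi and symmetric if and only if the same holds through the odd integers.
\item In either case, if $\E|Z(1)|^p<\infty$ for some $p\ge1$, the kernels can be chosen so that the finite-dimensional distributions converge in the $p$-Wasserstein distance. If moreover $pH>1$, as when $p=2$, then $Z_{g_k}\Rightarrow Z$ in $C[0,1]$.
\end{enumerate}
\end{Thm}

\begin{proof}
Being $H$-sssi and being symmetric are both preserved under $\ConvFDD$. For odd $k$, the process $Z_g$ is odd in $B$, and hence symmetric. This proves the ``if'' statements.

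Let $Z$ be $H$-sssi. Fix finitely many times and $\varepsilon>0$. Compare processes by the Prokhorov distance between their joint laws at these times, and take $p=1$ below. In the situation of Part 3, use the given $p$ and the $p$-Wasserstein distance instead.

By Proposition \ref{Pro:scales}, there are $\delta>0$ and a bounded continuous stationary field $c$ such that $S_\delta[c]$ is within $\varepsilon$ of $Z$. Take $\Theta_n$ and $c_n$ from Proposition \ref{Pro:coding}. By (\ref{eq:Mink}), (\ref{eq:coding}) and dominated convergence,
\begin{equation}\label{eq:step2}
\big\|S_\delta[\Theta_n](t)-S_\delta[c_n](t)\big\|_p\to0.
\end{equation}
Since $c_n$ has the law of $c$, we can fix $n$ so that $S_\delta[\Theta_n]$ is within $2\varepsilon$ of $Z$. The functional $\Theta_n$ is even and causal. For the polynomials $P_k$ of Lemma \ref{Lem:poly}, inequality (\ref{eq:Mink}) gives
\[
\big\|S_\delta[P_k](t)-S_\delta[\Theta_n](t)\big\|_p\le\|P_k-\Theta_n\|_p\iint|\Lambda_t|\to0.
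\]
So $S_\delta[P_k]$ is within $3\varepsilon$ of $Z$ for all large even $k$. By Lemma \ref{Lem:identify}, it equals some $Z_g$. If $g=0$, replace $g$ by a sufficiently small multiple of $(z_1+\cdots+z_k)^\alpha$.

A diagonal argument yields kernels for which (\ref{eq:main}) holds at rational times. For $t>t'$, the increment $Z_{g_k}(t)-Z_{g_k}(t')$ has the law of $(t-t')^HZ_{g_k}(1)$. The variables $Z_{g_k}(1)$ are tight, and in Part 3 they are bounded in $L^p(\Omega)$. So the convergence extends to all times. When $pH>1$, the same identity and Kolmogorov's criterion give tightness in $C[0,1]$.

For odd $k$, use the odd version of Proposition \ref{Pro:coding}. The argument then approximates $\sigma Z$, which has the law of $Z$ when $Z$ is symmetric.
\end{proof}

Together with Theorem \ref{Thm:BT}, this gives a counterpart of Nisio's theorem for scaling limits.

\begin{Cor}
Let $\{\epsilon_i\}$ be any i.i.d.\ noise with mean $0$, variance $1$ and finite moments of all orders. Let $Z$ be any $H$-sssi process with $1/2<H<1$. Then there are Volterra processes $X_k$ of the form (\ref{eq:X}), of orders $k=2,4,\ldots$, such that
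\[
\lim_{k\to\infty}\ \lim_{N\to\infty}\ N^{-H}\sum_{n=1}^{[Nt]}\big(X_k(n)-\E X_k(n)\big)=Z(t),\qquad0\le t\le1,
\]
both limits being in finite-dimensional distributions. The kernels do not depend on the law of the noise.
\end{Cor}

\begin{Eg}
Let $\epsilon_i=\pm1$, and let $Z$ be a strictly $\beta$-stable L\'evy motion with $1<\beta<2$, so that $H=1/\beta$. Each $Z_{g_k}$ has continuous paths, moments of all orders and positively correlated increments. The limit $Z$ has jumps, infinite variance and independent increments. The orders must be unbounded here. Indeed, by hypercontractivity and the Paley--Zygmund inequality, a tight family of Gaussian polynomials of bounded degree is bounded in every $L^p(\Omega)$.
\end{Eg}

\begin{Rem}
The law of $Z_g$ is mixing under translations and under dilations, because it is a factor of white noise. Hence mixing laws are dense among the $H$-sssi laws. For the same reason, a non-ergodic $H$-sssi process cannot be written exactly as an equivariant functional of white noise, so passing to the closure is unavoidable. Our proof gives no rate in $k$. It also uses the trace terms in (\ref{eq:Zg}), and we make no claim about the leading term alone.
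\end{Rem}

\section{Joint approximation of input and output}\label{Sec:joint}

Volterra expansions were introduced to describe how a system responds to an input. We now prescribe the joint law of the input $B$ and the output $Z$. The output may involve randomness which is not contained in $B$.

\begin{Def}
Let $0<H<1$. A \emph{polynomial response} is a process $Y(t)=Y(t;B)$, given by a sum of multiple Wiener--It\^o integrals of bounded order, with two properties. First, $Y^\gamma(t;B)=Y(t;B^\gamma)$ a.s.\ for all $\gamma$ and $t$. Second, its increments before any time $t$ depend only on the noise before $t$.
\end{Def}

\begin{Thm}\label{Thm:joint}
Let $0<H<1$. Let a white noise $B$ on $\R$ and a real process $Z$ be defined on the same probability space. There are polynomial responses $Y_n$ with $(B,Y_n)\ConvFDD(B,Z)$ if and only if the following conditions hold:
\begin{enumerate}
\item $(B^\gamma,Z^\gamma)$ has the law of $(B,Z)$ for every $\gamma$;
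\item for every $t$, the noise after $t$ is independent of the $\sigma$-field $\mathcal G_t$ generated by the noise before $t$ and the increments of $Z$ before $t$.
\end{enumerate}
If $H>1/2$, the $Y_n$ can be taken to be finite sums of generalized Hermite processes.
\end{Thm}

Taking $Z$ independent of $B$, we see in particular that every $H$-sssi process with $0<H<1$ is a limit of $H$-sssi processes living in finite sums of Wiener chaoses.

\begin{proof}
Polynomial responses satisfy both conditions, and the conditions pass to limits in law.

Conversely, assume Conditions 1 and 2. By Proposition \ref{Pro:scales}, it suffices to approximate $(B,S_\delta[c])$, where $c$ is continuous and bounded by some $M$, each $c(t,s)$ is $\mathcal G_{t-s/2}$-measurable, and $(B^\gamma,c(\gamma\,\cdot))$ has the law of $(B,c)$.

We first sample $c$ causally. Fix $h>0$. For $i\ge0$, let $c^{[i]}$ be the restriction of $c$ to $\{(t,s):t-s/2\le ih\}$. It is $\mathcal G_{ih}$-measurable. By Condition 2, its conditional law given $B_+$ and $c^{[0]},\ldots,c^{[i-1]}$ involves $B_+$ only through the noise on $(0,ih)$. Sample the $c^{[i]}$ successively from these laws, using independent uniform variables extracted from a standard normal variable $\zeta$ independent of $B$. Read the value at $(t,s)$ from the first $c^{[i]}$ whose domain contains that point. This defines a jointly measurable field $\Gamma_h(B_+,\zeta)$, bounded by $M$, such that
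\begin{equation}\label{eq:sampler}
\big(B_+,\Gamma_h(B_+,\zeta)\big)\ \text{has the law of}\ (B_+,c).
\end{equation}
If $t>0$ and $s\ge2h$, its value at $(t,s)$ depends only on $\zeta$ and the noise on $(0,t)$.

Let $\rho_n=(y_n,r_n)$ and $\zeta_n$ be as in the proof of Lemma \ref{Lem:frame}, so that $y_n\le-R_n\le-n$. Choose $h_n$ with $\PP(2h_nr_n>1)\le1/n$, and define
\[
c_n(\gamma)=\Gamma_{h_n}\big((B^{\rho_n})_+,\zeta_n\big)(\rho_n^{-1}\gamma),\qquad
\Theta_n=c_n(\mathrm{id})\,1_{\{2h_nr_n\le1\}}.
\]
Since $\rho_n^{-1}=(-y_n/r_n,1/r_n)$, the functional $\Theta_n$ depends only on $\rho_n$, $\zeta_n$ and the noise on $(y_n,0)$. So it is causal. By Lemma \ref{Lem:frame} and the identity $(B^\gamma)^\eta=B^{\gamma\eta}$, relation (\ref{eq:coding}) holds. Hence so does (\ref{eq:step2}).

We claim that
\begin{equation}\label{eq:jointclaim}
(B,S_\delta[c_n])\ConvFDD(B,S_\delta[c]).
\end{equation}
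Let $\Phi(c)$ be a bounded continuous function of finitely many values of $S_\delta[c]$. Let $L_y$ be the conditional expectation of $\Phi(c)$ given the noise on $(y,\infty)$. As $y$ decreases, this is a bounded martingale in a Brownian filtration. We take a continuous version, which converges a.s.\ to $\E[\Phi(c)\mid B]$ as $y\to-\infty$. For $\eta=(y,r)$, put
\[
J_n(\eta)=\E_\zeta\,\Phi\Big(\Gamma_{h_n}\big((B^\eta)_+,\zeta\big)(\eta^{-1}\cdot)\Big),
\]
where $\E_\zeta$ integrates over $\zeta$ only. By (\ref{eq:sampler}) and the joint invariance of $(B,c)$, we have $J_n(\eta)=L_y$ a.s.\ for each fixed $\eta$.

We need this identity at the random point $\rho_n$. Cover $G$ by countably many sets $W$ so small that $y-r<a_W$ for all $(y,r)\in W$, where $a_W=\inf\{y:(y,r)\in W\}$. By (\ref{eq:local}), the set $\Pi_n\cap W$ is determined by the noise before $a_W$. The family $\{J_n(\eta)-L_y,\ \eta\in W\}$ is determined by the noise after $a_W$. By independence and Fubini's theorem, the identity holds a.s.\ at all points of $\Pi_n$. In particular $J_n(\rho_n)=L_{y_n}$ a.s.

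Now let $\Psi(B)$ be bounded and determined by the noise on $(-T,\infty)$. For $n\ge T$ it is a function of $(\rho_n,(B^{\rho_n})_+)$, and this pair is independent of $\zeta_n$. Therefore
\[
\E\,\Psi(B)\Phi(c_n)=\E\,\Psi(B)J_n(\rho_n)=\E\,\Psi(B)L_{y_n}\to\E\,\Psi(B)\Phi(c).
\]
This proves (\ref{eq:jointclaim}).

Finally, approximate $\Theta_n$ by a polynomial $P$, using Lemma \ref{Lem:poly} and (\ref{eq:Mink}). By (\ref{eq:equiv}) and the support of $\varphi$, the process $S_\delta[P]$ is a polynomial response. If $H>1/2$, Lemma \ref{Lem:identify} applies to each of its homogeneous parts. We conclude by the diagonal argument used for Theorem \ref{Thm:main}.
\end{proof}

\section{Self-similar random fields}\label{Sec:field}

We return to general $d$ and $K$. For $\Delta>0$ and $\gamma=(x,s,O)$, let $T_\gamma f=s^{\Delta-d}f\circ\gamma^{-1}$.

\begin{Def}
A random element $X$ of $\mathcal S'(\R^d)$ is a \emph{$(\Delta,K)$-self-similar field} if $X\circ T_\gamma$ has the law of $X$ for every $\gamma\in G$. It is a \emph{finite Wiener--It\^o field} if, in addition, the variables $X(f)=X(f;B)$ are sums of multiple Wiener--It\^o integrals of bounded order, and $X(T_\gamma f;B)=X(f;B^\gamma)$ a.s.
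\end{Def}

Formally, the first condition says that $s^\Delta X(x+sO\,\cdot)$ has the law of $X$. So it includes stationarity, and also isotropy when $K$ is the full orthogonal group. Finite Wiener--It\^o fields are subordinated to white noise in the sense of Dobrushin \cite{Dob}.

\begin{Thm}\label{Thm:field}
Let $\Delta>0$, and let $X$ be a $(\Delta,K)$-self-similar field on $\R^d$. There are finite Wiener--It\^o fields $X_n$, with the same $\Delta$ and $K$, such that
\[
\big(X_n(f^1),\ldots,X_n(f^q)\big)\to\big(X(f^1),\ldots,X(f^q)\big)\quad\text{in law}
\]
for all $f^1,\ldots,f^q$ in any prescribed countable subset of $\mathcal S(\R^d)$. If every $X(f)$ has moments of all orders, the mixed moments can be made to converge as well.
\end{Thm}

In particular, finite Wiener--It\^o fields are dense among the $(\Delta,K)$-self-similar fields for the topology of finite-dimensional distributions.

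\begin{proof}
Choose a real radial Schwartz function $\psi$ whose Fourier transform is supported in an annulus and satisfies $\int_0^\infty\widehat\psi(s\lambda)^2ds/s=1$ for $\lambda\ne0$. For a field $c$ on $G$ and $f\in\mathcal S(\R^d)$, put
\begin{equation}\label{eq:Sfield}
S[c](f)=\int_0^\infty\!\!\int_{\R^d}\int_K s^{-\Delta}\,c(x,s,O)\,(\psi_s*f)(x)\,dO\,dx\,\frac{ds}s.
\end{equation}
All moments of $\psi$ vanish. So, for every $N$,
\begin{equation}\label{eq:psi}
|\psi_s*f(x)|\le C_N(f)\times
\begin{cases}
s^N(1+|x|)^{-N},& s\le1,\\
s^{-d}(1+|x|/s)^{-N},& s\ge1,
\end{cases}
\end{equation}
where $C_N$ is a continuous seminorm. Since $\Delta>0$, the kernel in (\ref{eq:Sfield}) is integrable, and the analogue of (\ref{eq:Mink}) holds. A change of variables gives $S[c](T_\gamma f)=S[c(\gamma\,\cdot)](f)$.

Take $c(\gamma)=X(T_\gamma\psi)$. This field is continuous and stationary, and does not depend on $O$. We claim that (\ref{eq:Sfield}) a.s.\ converges absolutely and equals $X(f)$.

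As $X$ is tempered, $|c(x,s)|\le C(1+|x|)^A\max(s,1/s)^A$ for some finite random $C$ and $A$. By (\ref{eq:psi}), the part $s\le1$ converges absolutely. The function $\omega(u)=\sup_{s\ge1}s^d|\psi_s*f(su)|$ decreases faster than any power. Hence
\[
Y_j=\log\Big(1+\sup_{e^j\le s\le e^{j+1}}\int|c(su,s)|\,\omega(u)\,du\Big),\qquad j\in\mathbb Z,
\]
is a finite stationary sequence, and is $O(j)$ as $j\to\infty$. By Lemma \ref{Lem:growth} it is $o(j)$. Since $\Delta>0$, the part $s\ge1$ converges absolutely too.

Define the Schwartz function $\chi$ by $\widehat\chi(\lambda)=\int_1^\infty\widehat\psi(s\lambda)^2ds/s$ for $\lambda\ne0$, and $\widehat\chi(0)=1$. The part $a\le s\le R$ of (\ref{eq:Sfield}) equals
\[
\int_a^RX(\psi_s*\psi_s*f)\frac{ds}s=X(\chi_a*f)-X(\chi_R*f).
\]
The first term tends to $X(f)$ as $a\to0$. The second has the law of $R^{-\Delta}X(\chi*f_{1/R})$. It tends to $0$ in probability, because $\chi*f_{1/R}\to\chi\int f$ in $\mathcal S(\R^d)$. This proves the claim.

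By dominated convergence, $S[c^M](f)\to X(f)$ a.s. The convergence holds also in $L^p(\Omega)$ if $X(\psi)\in L^p(\Omega)$. Apply Proposition \ref{Pro:coding} to $c^M$, and then Lemma \ref{Lem:poly}, as in the proof of Theorem \ref{Thm:main}. Any given finite-dimensional distribution of $X$ is thereby approximated by that of $S[P]$ for a polynomial $P$. When the moments are finite, the approximation holds in any given $p$-Wasserstein distance.

The map $f\mapsto S[P](f)$ is linear and continuous into $L^2(\Omega)$, so it has a version in $\mathcal S'(\R^d)$ by Minlos' theorem. This version is a finite Wiener--It\^o field. A diagonal argument, over the test functions and over $p$, completes the proof.
\end{proof}

\begin{Eg}
The magnetization field of the critical planar Ising model, constructed by Camia, Garban and Newman \cite{CGN}, is isotropic and self-similar with $\Delta=1/8$. By Theorem \ref{Thm:field}, any finite family of its smeared correlation functions is matched to arbitrary accuracy by a polynomial functional of white noise which is exactly isotropic and exactly self-similar with exponent $1/8$.
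\end{Eg}

\section{A growth dichotomy for stationary sequences}\label{Sec:growth}

The following lemma was used in Proposition \ref{Pro:scales} and Theorem \ref{Thm:field}. It is due to Tanny \cite{Tan} and O'Brien \cite{OB}. We give the short proof.

\begin{Lem}\label{Lem:growth}
Let $\{Y_j,j\in\mathbb Z\}$ be stationary, finite and nonnegative. If $\limsup_{j\to+\infty}Y_j/j<\infty$ a.s., then $Y_j/|j|\to0$ a.s.\ as $|j|\to\infty$.
\end{Lem}

\begin{proof}
The events $\{\limsup_{j\to+\infty}Y_j/j<\ell\}$, $\ell=1,2,\ldots$, are shift invariant, and their union has probability one. By conditioning, we may assume that one of them has probability one. Then
\[
V_i=\sup_{j\ge0}\,(Y_{i+j}-\ell j)
\]
is finite and stationary, with $V_i\ge Y_i$ and $V_{i+1}-V_i\le\ell$. Apply the ergodic theorem, in both time directions, to the nonnegative variables $\ell-(V_{i+1}-V_i)$. It shows that $(V_j-V_0)/j$ has a.s.\ limits in $[-\infty,\ell]$ as $j\to\pm\infty$. By stationarity, $(V_j-V_0)/j\to0$ in probability. So both limits are zero, and $0\le Y_j\le V_j=o(|j|)$.
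\end{proof}

\end{document}
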